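# Extremal vertex operator superalgebras, the Baby Monster and a kissing number problem

Claude

*Autonomous unpublished manuscript*

## Introduction

In 1995 Höhn [H1] constructed a vertex operator superalgebra (SVOA) $V\!B^\natural$ of rank, or central charge, $47/2$ on which the Baby Monster acts. Its character is
$$\chi_{1/2}^{47}-47\chi_{1/2}^{23}=q^{-47/48}(1+4371\,q^{3/2}+\cdots),\qquad \chi_{1/2}=q^{-1/48}\prod_{n\ge0}(1+q^{n+1/2}).$$
The corresponding lattice is the shorter Leech lattice, whose $4600$ minimal vectors are the unique solution of a packing problem on the sphere [DGS, BS]. Höhn placed $V\!B^\natural$ in a short list of *extremal* self-dual SVOAs and asked whether these, too, are the unique solutions of an extremal problem [H1, Ch. 5].

We answer this question for every member of the list with nonzero odd part. The competitors are unitary SVOAs, and *neither self-duality, rationality nor $C_2$-cofiniteness is assumed*.

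Put $g(V)=0$ if $V_1=0$, and $g(V)=1$ if $V_1\neq0$ is abelian. Otherwise let $g(V)$ be the largest value of $1+h^\vee/k$ over the simple ideals of $V_1$, where $h^\vee$ is the dual Coxeter number and $k$ the level.

**Main Theorem.** *Let $10\le c\le 47/2$, and let $V$ be a unitary SVOA of rank at most $c$ with $V_{1/2}=0$. If $c>31/2$, assume also $g(V)\le 47-2c$. Then*
$$\dim V_{3/2}\le D(c):=\tfrac83\,c\,(c-8)(28-c).$$
*Equality holds if and only if $V$ is strongly rational and self-dual of rank $c$, with character $\chi_{1/2}^{2c}-2c\,\chi_{1/2}^{2c-24}$. For $c\le 31/2$ and for $c=47/2$, the cases of equality are exactly the following.*

| $c$ | $12$ | $14$ | $15$ | $31/2$ | $47/2$ |
|---|---|---|---|---|---|
| $D(c)$ | $2048$ | $3136$ | $3640$ | $3875$ | $4371$ |
| $V$ | $V_{D_{12}^+}$ | $V_{(E_7+E_7)^+}$ | $V_{A_{15}^+}$ | $V_{E_{8,2}^+}$ | $V\!B^\natural$ |

In particular, *a unitary SVOA of rank at most $47/2$ with $V_{1/2}=V_1=0$ has $\dim V_{3/2}\le4371$, and only $V\!B^\natural$ reaches this value.* The other extremal SVOAs with nonzero odd part are powers of the free fermion $V_{\rm Fermi}$. They are the cases of equality in the elementary bound $\dim V_{1/2}\le 2c$ (cf. [H1, Satz 2.2.8]).

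The condition on $g(V)$ cannot be dropped for $c\ge21$. We expect that it can be dropped for $31/2<c\le20$, but we do not prove this.

**Connections with earlier work**

Self-duality of $V\!B^\natural$ and its full automorphism group were established in [Y1, H3]. Höhn and Möller [HM] classified the strongly rational self-dual SVOAs of rank at most $24$, up to the uniqueness of $V\!B^\natural$ and of the Moonshine module $V^\natural$. Dong, Jiang, Jing and Ren [DJJR] have now proved the uniqueness of $V^\natural$. All these classification results assume rationality and self-duality, which here are conclusions. The characters in the Main Theorem are those of the self-dual SVOAs with long shadow [H2], the analogues of Elkies' lattices [E]. A different packing problem, for strongly rational VOAs, is studied in [H5].

Our tools are the Casimir vectors of Matsuo [Ma]. Tuite and Van [TV] *assume* that certain Casimir vectors lie in the Virasoro subalgebra. They deduce a dimension formula, which in weight $3/2$ is the function $\nu$ below, and a differential equation for the character. Related design hypotheses are used in [H4, Y2]. We prove inequalities without such a hypothesis, in the spirit of [DGS], and allow $V_1\ne0$.

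**Structure of the paper**

*Section 1* collects the foundations. *Section 2* proves the bound when $g(V)\le47-2c$. *Section 3* treats equality for $c<47/2$, and *Section 4* does so for the Baby Monster SVOA. The computer-assisted theorem of [DJJR] enters only in the last step of Section 4. *Section 5* removes the condition on $g(V)$ for $c\le31/2$ and gives a consequence for lattices.

## 1. Foundations

### 1.1 Definitions and known results

An SVOA $V=\bigoplus_{n\in\frac12\mathbf Z_{\ge0}}V_n$ has finite-dimensional $V_n$ and $V_0=\mathbf C\mathbf 1$. Its even and odd parts $V_{(0)}$ and $V_{(1)}$ are the parts of integral and nonintegral weight. We write $c_V$ for its rank and, for homogeneous $a$,
$$Y(a,z)=\sum a_{(n)}z^{-n-1}=\sum a_rz^{-r-\operatorname{wt}a},\qquad o(a)=a_0 .$$
Modules are graded by finite-dimensional generalized $L_0$-eigenspaces, with weights bounded below in each class modulo $\mathbf Z$. "Twisted" means twisted by the parity automorphism. We call $V$ *strongly rational* if $V_{(0)}$ is simple, self-contragredient, rational and $C_2$-cofinite. We call it *self-dual* if $V$ is its only irreducible module.

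From *unitarity* [CGH] we use the following. There is a positive definite Hermitian form, antilinear in the first variable, with $|\mathbf 1|=1$ and $L_n^*=L_{-n}$. On the quasi-primary vectors of each weight there is an antilinear involution with $(a_r)^*=\bar a_{-r}$. Vectors with $\bar a=a$ are called real. A unitary SVOA is simple. Lattice SVOAs, $V_{E_{8,2}^+}$ and $V\!B^\natural$ are unitary [CGH].

*From now on $V$ is unitary with $V_{1/2}=0$, and $N=\dim V_{3/2}$, $R=\dim V_1$.*

All vectors in $V_1$ and $V_{3/2}$ are primary. The Lie algebra $V_1$ is the orthogonal sum of its simple ideals and its centre. Call the nonzero summands $\mathfrak g_1,\mathfrak g_2,\dots$. Each generates a simple affine VOA of positive integral level, or a Heisenberg VOA, with Sugawara vector $\omega^i$ of rank $c_i\ge\operatorname{rk}\mathfrak g_i$. The number $g_i=\dim\mathfrak g_i/c_i$ is $1+h^\vee/k$, or $1$ for the centre.

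Put $\omega^0=\omega-\sum_{i\ge1}\omega^i$ and $g_0=0$. The $\omega^i$ are orthogonal, and their zero modes $L_0^i$ are nonnegative operators. Every irreducible $\mathfrak g_i$-submodule of $V_{3/2}$ is the top of a unitary highest weight module.

We use three known facts.

**(F1)** The modules of a strongly rational VOA $W$ form a modular tensor category $\mathcal C$ [Hu1]. Call $W$ *positive* if every irreducible module other than $W$ has positive lowest weight. Then the dimensions in $\mathcal C$ are the positive numbers $S_{0i}/S_{00}$, and $\dim\mathcal C=S_{00}^{-2}$ [DJX]. Simple conformal VOA extensions of such a $W$ are strongly rational [HKL].

**(F2)** Suppose $W=V_{(0)}$ is $C_2$-cofinite and $J=V_{(1)}\neq0$. The $W$-modules form a braided tensor category $\mathcal C$ [Hu2], in which $J$ is simple and $J\boxtimes J\cong W$ [Mc1]. The monodromy with $J$ therefore defines a $\mathbf Z_2$-grading $\mathcal C=\mathcal C_0\oplus\mathcal C_1$. All $V$-modules lie in $\mathcal C_0$. For $X$ in $\mathcal C_0$, respectively $\mathcal C_1$, the sum $X\oplus(J\boxtimes X)$ is a $V$-module, respectively a twisted one [CKM1, Mc2].

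**(F3)** The fixed points of an automorphism of finite order of a simple $C_2$-cofinite VOA of CFT type form a $C_2$-cofinite VOA [Mi2].

### 1.2 Casimir vectors

Let $d\in\{1,3/2\}$ and let $\phi^a$ be a real orthonormal basis of $V_d$. Put
$$\lambda_n=\sum_a\phi^a_{d-n}\phi^a\in V_n .$$
Since the $\phi^a$ are primary,
$$L_m\lambda_n=(n-m+(m-1)d)\,\lambda_{n-m}\qquad(m\ge1).\tag{1}$$
Let $\kappa_n$ be the orthogonal projection of $\lambda_n$ to $\ker L_1$. By skew symmetry $\kappa_n=0$ for odd $n$. The case $m=1$ of (1) gives
$$\lambda_n=\sum_{m\ge2,\ m+j=n}\frac{(m)_j}{j!\,(2m)_j}L_{-1}^j\kappa_m\qquad(n\geq1),\tag{2}$$
where $(m)_j$ is the rising factorial.

**Lemma 1.1.** *(a) If $X\in V_n$ is quasi-primary and $n$ is even, then $\langle\kappa_n,X\rangle=\operatorname{tr}_{V_d}o(X)$.*

*(b) If $\xi\in V_2$ is quasi-primary, then so is $\hat\xi=(L_{-2}-\frac3{10}L_{-1}^2)\xi$, and*
$$\langle\kappa_4,\hat\xi\rangle=(d+\tfrac15)\langle\kappa_2,\xi\rangle,\qquad |\hat\xi|^2=\left(\tfrac{c_V}2+\tfrac{22}5\right)|\xi|^2+|\langle\omega,\xi\rangle|^2\le\left(c_V+\tfrac{22}5\right)|\xi|^2 .$$

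**Proof:** We have $\langle\lambda_n,X\rangle=\sum\langle\phi^a,\phi^a_{n-d}X\rangle$. By skew symmetry, $\phi^a_{n-d}X\equiv o(X)\phi^a$ modulo $L_{-1}V$. This proves (a). Part (b) follows from (1), the Virasoro relations and $|\omega|^2=c_V/2$. ∎

On any module, twisted or not, define $\Omega_r=\sum_a\phi^a_{-r}\phi^a_r$ and
$$K_1=o(\kappa_2),\qquad K_2=o\left(\kappa_4-\tfrac1{10}\kappa_2\right),\qquad K_3=o\left(\kappa_6-\tfrac29\kappa_4+\tfrac1{70}\kappa_2\right).$$
The next lemma is an operator form of the genus zero argument of [TV, §5].

**Lemma 1.2.** *(a) On a $V$-module, for $k=1,2,3$,*
$$K_k=\Omega_{k-d}+2(k-d+1)\,\Omega_{k-d+1}+(\text{a combination of the }\Omega_r\text{ with }r>k-d+1).$$

*(b) Let $d=3/2$, and let $v$ be a vector of a twisted module that is killed by all positive modes. Then $(K_2-\frac18K_1+\frac3{128}N)v=0$.*

**Proof:** Put $y=z/w$. The weight-preserving part of $(z-w)^{2d}\sum_aY(\phi^a,z)Y(\phi^a,w)$ is
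$$\Phi(y)=(1-y^{-1})^{2d}\sum_r\Omega_r\,y^{r+d}.$$
Locality gives $\Phi(y)=\Phi(y^{-1})$. So on each vector $\Phi$ is a Laurent polynomial in $y^{1/2}$.

By associativity its expansion in $x=y-1$ is $\sum o(\lambda_n)x^n$. Put $u=y-2+y^{-1}=x^2/(1+x)$. We use (2), the identity $o(L_{-1}^j\kappa_m)=(-1)^j(m)_j\,o(\kappa_m)$, and the quadratic transformation
$$x^m\,{}_2F_1(m,m;2m;-x)=u^{m/2}\,{}_2F_1\left(\tfrac m2,\tfrac m2;m+\tfrac12;-\tfrac u4\right).$$
They give
$$\Phi=\dim V_d+K_1u+K_2u^2+K_3u^3+O(u^4).$$

In case (a) only integral powers of $y$ occur, so $\Phi$ is a polynomial in $u$ on each vector. Also $\Phi=\sum\Omega_ru^{r+d}(1-y^{-1})^{-2r}$, where $y^{-1}=u^{-1}+O(u^{-2})$. Comparing coefficients proves (a).

In case (b) only $y^{\pm1/2}$ and $y^{\pm3/2}$ occur in $\Phi v$. Hence $(1+u/4)^{-1/2}\Phi v$ is linear in $u$, and its coefficient of $u^2$ vanishes. ∎

From now on $\lambda_n,\kappa_n,K_k,\Omega_r$ refer to $d=3/2$, with basis $G^a$. Primed symbols refer to $d=1$.

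## 2. The upper bound

For lattices, bounds on the number of short vectors come from the positivity of sums of harmonic polynomials over shells. Here the shells are $V_1$ and $V_{3/2}$, and their Casimir vectors have to be combined.

The Sugawara construction gives $\kappa_2'=\sum2g_i\omega^i$. Put $p=\langle\kappa_2,\kappa_2'\rangle$, and suppose $c_V\le c$ and $g(V)\le\gamma$. By Lemma 1.1(a), $\langle\kappa_2,\omega\rangle=3N/2$ and $p=\sum2g_i\operatorname{tr}_{V_{3/2}}L_0^i$. Therefore
$$|\kappa_2|^2\ge\frac{9N^2}{2c},\qquad p\le3\gamma N,\qquad R\le\gamma c,\qquad|\kappa_2'|^2\le2\gamma^2c.\tag{3}$$

**Lemma 2.1.** *For $c\ge c_V$ and every real $s$,*
$$\tfrac{49-2c}4|\kappa_2|^2\le(5c+22)(3N+s^2R)+\bigl(5c+22+s(c-16)\bigr)p+\tfrac{c-10}2s^2|\kappa_2'|^2 .$$

**Proof:** Let $x$ run through a real orthonormal basis of $V_1$. Then
$$\operatorname{tr}_{V_{3/2}}\Omega_{1/2}=\sum_{a,b}|G^a_{1/2}G^b|^2=\sum_{x,a,b}|\langle G^a,x_0G^b\rangle|^2=\operatorname{tr}_{V_{3/2}}o(\kappa_2')=p .$$
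Moreover $\Omega_{3/2}$ is the identity on $V_{3/2}$, and $\Omega_1'$ is the identity on $V_1$. So Lemma 1.2(a) gives
$$\operatorname{tr}_{V_{3/2}}K_2=p+3N,\qquad\operatorname{tr}_{V_{3/2}}K_2'=0,\qquad\operatorname{tr}_{V_1}K_2'=R .$$
By Lemma 1.1(a), the vector $X=\kappa_4+s\kappa_4'$ therefore satisfies
$$|X|^2=3N+p+s^2R+\tfrac1{10}|\kappa_2+s\kappa_2'|^2 .$$

Put $\xi=\frac{17}{10}\kappa_2+\frac65s\kappa_2'$. Lemma 1.1(b) gives $\langle X,\hat\xi\rangle=|\xi|^2$. The Cauchy–Schwarz inequality now yields
$$5|\xi|^2\le(5c+22)|X|^2.\tag{4}$$
Expanding both sides proves the lemma. ∎

**Theorem 2.2.** *Let $c_V\le c$.*

*(a) If $c<49/2$, then*
$$N\le(1+g(V))\,\nu(c),\qquad\text{where }\ \nu(c)=\frac{8c(5c+22)}{3(49-2c)}.$$

*(b) Let $10\le c\le47/2$ and $g(V)\le\gamma:=47-2c$. Then $N\le D(c)$. If $N=D(c)$, then $c_V=c$, $R=\gamma c$, all $g_i$ with $i\ge1$ equal $\gamma$, and*
$$\kappa_2=\tfrac{3N}c\,\omega,\qquad\kappa_2'=2\gamma\,\omega,\qquad\kappa_4+(32-2c)\kappa_4'=4(32-c)\,\hat\omega.\tag{5}$$

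**Proof:** For (a), take $s=0$ in Lemma 2.1 and use (3).

For (b), take $s=32-2c$. The coefficient of $p$ becomes $(c-10)(49-2c)\ge0$, so all four estimates (3) can be inserted. The result is
$$\frac{9(49-2c)}{8c}N^2\le3\bigl(5c+22+(c-10)(49-2c)\gamma\bigr)N+s^2\gamma c\bigl(5c+22+(c-10)\gamma\bigr).$$
This factors as
$$\bigl(N-D(c)\bigr)\left(\frac{9(49-2c)}{8c}N+\frac34s^2\gamma\right)\le0,$$
so $N\le D(c)$.

Suppose $N=D(c)$. Then (4) and the first estimate in (3) are equalities. The latter gives $c_V=c$ and $\kappa_2=(3N/c)\omega$, hence $p=3NR/c$. If $s\neq0$ we must have $R=\gamma c$. If $s=0$ we must have $p=3\gamma N$, so again $R=\gamma c$.

Since $R=\sum g_ic_i$, all $g_i$ with $i\geq1$ equal $\gamma$, and $\omega^0=0$ unless $\gamma=0$. Thus $\kappa_2'=2\gamma\omega$ and $\xi=\frac45(5c+22)(32-c)\,\omega$. Equality in (4) makes $X$ a multiple of $\hat\omega$, and $\langle X,\hat\xi\rangle=|\xi|^2$ determines the multiple. ∎

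## 3. The case of equality and self-dual SVOAs

An integral lattice is unimodular as soon as its theta series is invariant under the Jacobi inversion. We follow the same route. *In Sections 3 and 4 we assume equality in Theorem 2.2(b).*

**Theorem 3.1.** $\chi_V=\chi_{1/2}^{2c}-2c\,\chi_{1/2}^{2c-24}$.

**Proof:** We first derive a differential equation, as in [TV]. By (2) and (5), the vector
$$\sum_aG^a_{(-2)}G^a+(32-2c)\sum_xx_{(-3)}x=\lambda_4+(32-2c)\lambda_4'$$
equals $4(32-c)L_{-2}^2\mathbf 1$ plus a multiple of $L_{-4}\mathbf 1$.

Transfer this relation to Zhu's square bracket structure and take graded traces. The recursion formulas of [Z, MTZ] are identities of formal $q$-series. They express the trace of the left side through the traces of $\lambda_0,\lambda_2,\lambda_0'$, which are multiples of $\mathbf 1$ and of the conformal vector. The coefficients are holomorphic modular forms for the theta group $\Gamma_\theta$. With the Serre derivative $\mathcal D$, we obtain
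$$\mathcal D^2\chi_V+f_2\,\mathcal D\chi_V+f_4\,\chi_V=0,\qquad f_k\in M_k(\Gamma_\theta).$$

The Hauptmodul $t=\chi_{1/2}^{-24}=q^{1/2}+\cdots$ takes the values $0$ and $\infty$ at the cusps and $1/64$ at the elliptic point $i$. The weight two form $\varphi=q\frac{d}{dq}\log t$ vanishes only at that point, and there simply. Hence $M_2=\mathbf C\varphi$, and $M_4$ consists of the forms $\varphi^2(b+b't)/(1-64t)$.

Put $\theta=t\,d/dt$. Then $\mathcal D\chi_V=\varphi\,\theta\chi_V$ and $\mathcal D^2\chi_V=\varphi^2\theta^2\chi_V+(\mathcal D\varphi)\,\theta\chi_V$. Comparing poles at $i$ gives $\mathcal D\varphi/\varphi^2=\text{const}-32t/(1-64t)$. So the equation becomes
$$\bigl[(1-64t)(\theta^2+a\theta)-32t\,\theta+b+b't\bigr]\chi_V=0$$
with constants $a,b,b'$.

Write $\chi_V=t^{-c/12}\sum_{j\ge0}a_jt^j$. For suitable constants $\delta$ and $\varepsilon$ we get
$$(j+1)(j+1-\delta)\,a_{j+1}=64\left(j^2-(\delta-\tfrac12)j+\varepsilon\right)a_j .$$
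From $V_{1/2}=0$ and $R=c(47-2c)$ we have $a_0=1$, $a_1=-2c$, $a_2=0$. The case $j=1$ gives $\varepsilon=\delta-\frac32$. The case $j=0$ then gives $\delta=(48-c)/(32-c)<3$. Hence $a_j=0$ for all $j\ge3$. ∎

**Theorem 3.2.** *If $c<47/2$, then $V$ is strongly rational and self-dual.*

**Proof:** Put $W=V_{(0)}$. We know that $\omega^0=0$ and that all $g_i$ with $i\geq1$ equal $47-2c$.

If $c\ne23$, then $V_1$ is semisimple. So $W$ is a conformal extension of an affine VOA of positive integral levels, and it is strongly rational by (F1). It is also positive. Indeed, all weights of a $W$-module are nonnegative, and a vector of weight zero is killed by $L_{-1}$ and so generates a copy of $W$ [L1].

If $c=23$, then $V_1$ is abelian and generates a conformal Heisenberg subalgebra. For real $x\in V_1$ we have
$$\operatorname{tr}_{V_{3/2}}x_0^2=\langle\kappa_2,x_{-1}x\rangle=\tfrac{3N}{c}|x|^2 .$$
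So the $V_1$-weights of $V$ span $V_1^*$, and then so do those of $W$. Thus $W$ is the VOA of a positive definite even lattice [LX]. Again it is strongly rational and positive.

By Theorem 3.1, $\chi_V$ is invariant under $\tau\mapsto-1/\tau$. Since $J=V_{(1)}$ has dimension $1$, comparing leading terms gives $2S_{00}=1$. So $\dim\mathcal C=4$. Modularity forces $\mathcal C_1\ne0$, hence $\dim\mathcal C_0=2$. Therefore $W$ and $J$ are the only simple objects of $\mathcal C_0$. Every irreducible $V$-module then contains $W$, and is isomorphic to $V$. ∎

## 4. The Baby Monster vertex operator superalgebra

Now let $c=47/2$. Then $V_1=0$ and $N=4371$, and (5) reads $\kappa_2=558\,\omega$, $\kappa_4=34\,\hat\omega$. There is no affine subalgebra to start from. Its place is taken by one more relation, in weight six.

### 4.1 A relation in weight six

**Lemma 4.1.** *On a vector killed by all $L_n$ with $n>0$, in a twisted or untwisted module,*
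$$K_1=558L_0,\qquad K_2=L_0(34L_0-49),\qquad K_3=\tfrac43L_0(L_0-2)(L_0-\tfrac52).$$

**Proof:** The vector
$$Q=\left(\tfrac43L_{-2}^3-\tfrac89L_{-4}L_{-2}-\tfrac{17}{18}L_{-3}^2-\tfrac{38}{63}L_{-6}\right)\mathbf 1$$
is quasi-primary, and congruent to $(L_{-4}L_{-2}+\frac43L_{-2}^3)\mathbf 1$ modulo $L_{-1}V$. The Virasoro relations give
$$|Q|^2=\langle Q,L_{-4}\omega\rangle+\tfrac43\langle Q,L_{-2}^2\omega\rangle=\tfrac{47}4\left(\tfrac{1364}7+\tfrac43\cdot\tfrac{30411}{14}\right)=\tfrac{349}{42}N .$$
On vectors as in the lemma,
$$o(\hat\omega)=L_0^2+\tfrac15L_0,\qquad o(Q)=\tfrac43L_0^3+\tfrac{14}9L_0^2+\tfrac{13}{63}L_0.\tag{6}$$
So Lemma 1.1(a) gives $\langle\kappa_6,Q\rangle=\frac{349}{42}N$ as well.

Next, $|\kappa_2|^2=837N$ and $|\kappa_4|^2=\frac{867}{10}N$, while $\operatorname{tr}_{V_{3/2}}K_3=N$ by Lemma 1.2(a). Hence
$$|\kappa_6|^2=N+\tfrac29|\kappa_4|^2-\tfrac1{70}|\kappa_2|^2=\tfrac{349}{42}N .$$
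It follows that $|\kappa_6-Q|^2=0$. Now insert (6) into the definition of the $K_k$. ∎

**Lemma 4.2.** *$V$ is $C_2$-cofinite.*

**Proof:** In the supercommutative algebra $V/C_2(V)$, let $I$ be the ideal generated by $\omega$ and the $G^a$. The $G^a$ are odd. Also $\omega^2=0$, because $\lambda_4\in C_2(V)$ and $\lambda_4\equiv34L_{-2}^2\mathbf 1$ modulo $C_2(V)$. So $I$ is finitely generated and nilpotent, and it suffices to show that $I$ has finite codimension.

The quotient by $I$ is spanned by Virasoro primary vectors. By Lemma 1.2(a), $K_3V\subset\sum_{a,\,r\ge3/2}G^a_{-r}V$, and this space maps into $I$. By Lemma 4.1, every primary vector of weight greater than $5/2$ lies in $K_3V$. ∎

**Lemma 4.3.** *(a) Every $V$-module is a direct sum of copies of $V$.*

*(b) The weights of a twisted module lie in $\{\frac{31}{16},\frac{423}{272}\}+\mathbf Z_{\ge0}$.*

**Proof:** (a) Let $v\ne0$ be a vector of a module $M$ whose weight is minimal in its class modulo $\frac12\mathbf Z$. By Lemma 1.2(a), $K_2v=K_3v=0$. The corresponding polynomials in Lemma 4.1 have greatest common divisor $L_0$, so $L_0v=0$. Thus $M=\bigoplus_{n\ge0}M_n$ with $L_0M_0=0$, and $M_0\ne0$ unless $M=0$.

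For $v\in M_0$, the vector $w=L_{-1}v$ has weight one and is killed by all $L_n$ with $n>0$. Lemma 1.2(a) gives $K_3w=0$, while Lemma 4.1 gives $K_3w=2w$. So $L_{-1}v=0$, and a nonzero $v$ generates a copy of $V$ [L1]. The quotient of $M$ by the sum of these copies has no weight zero part, so it vanishes.

(b) By Lemmas 1.2(b) and 4.1, a weight $h$ that is minimal in its class modulo $\mathbf Z$ satisfies
$$0=34h^2-\tfrac{475}4h+\tfrac{13113}{128}=34\left(h-\tfrac{31}{16}\right)\left(h-\tfrac{423}{272}\right).\qquad∎$$

### 4.2 The even part

**Lemma 4.4.** *$W=V_{(0)}$ is $C_2$-cofinite.*

**Proof:** First, $C_3(V)=\operatorname{span}\{a_{(-3)}b\}$ has finite codimension, by the argument of [L2]. Namely, the graded algebra of Li's filtration is generated as a differential algebra by $V/C_2(V)$. Modulo second derivatives it is generated by finitely many nilpotent elements and their first derivatives, which are nilpotent too.

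Let $F=V_{\rm Fermi}$, with generator $\psi$ and conformal vector $e$, and put $\psi'=\psi_{(-2)}\mathbf 1$. Let $U$ be the even part of $V\otimes F$, a simple VOA. We show that $U$ is $C_2$-cofinite. Since $e$ is nilpotent modulo $C_2(U)$, it suffices to show that $I=C_2(U)+e_{(-1)}U$ has finite codimension.

Every vector of $F$ of weight at least $2$ lies in $\sum_{n\ge2}e_{-n}F$. Furthermore $a\otimes\psi'\equiv-L_{-1}a\otimes\psi$ modulo $I$. So the map $V\to U/I$ sending even $a$ to $a\otimes\mathbf 1$ and odd $a$ to $a\otimes\psi$ is onto.

This map kills $a_{(-3)}b$. For even $a$ that is clear. For odd $a$ we have, modulo $I$,
$$\begin{aligned}
(a\otimes\psi)_{(-2)}(b\otimes\psi)&\equiv-a_{(-3)}b\otimes\mathbf 1&&(b\text{ odd}),\\
(a\otimes\psi)_{(-3)}(b\otimes\mathbf 1)-(a\otimes\psi')_{(-2)}(b\otimes\mathbf 1)&\equiv a_{(-3)}b\otimes\psi&&(b\text{ even}),
\end{aligned}$$
and the left sides lie in $C_2(U)$.

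Hence $U$ is $C_2$-cofinite. By (F3), so is $W\otimes F_{(0)}$, the fixed algebra of the parity of $F$. Therefore $W$ is $C_2$-cofinite. ∎

**Theorem 4.5.** *$V$ is strongly rational and self-dual, and $V\cong V\!B^\natural$.*

**Proof:** We use (F2). By Lemma 4.3(a), $V$ is self-dual, and every object of $\mathcal C_0$ is a direct sum of copies of $W$ and $J$.

Let $X\in\mathcal C_1$ be simple, with contragredient $X'$. There is a nonzero map $X\boxtimes X'\to W$. So $X'\in\mathcal C_1$, and $W$ is a direct summand of $X\boxtimes X'\in\mathcal C_0$. Any $Y\in\mathcal C_1$ is then a direct summand of
$$(X\boxtimes X')\boxtimes Y\cong X\boxtimes(X'\boxtimes Y).$$
As $X'\boxtimes Y\in\mathcal C_0$, the right side is a sum of copies of the simple objects $X$ and $X\boxtimes J$. So $\mathcal C$ is semisimple and $W$ is strongly rational. By Lemma 4.3, $W$ is positive.

Modularity gives $\dim\mathcal C_1=\dim\mathcal C_0=2$. If all simple objects were invertible, their weights would lie in $\frac18\mathbf Z$, contrary to Lemma 4.3(b). So $\mathcal C$ is an Ising category with simple objects $W,J,X$. The twist of $X$ is then a sixteenth root of unity, so the weights of $X$ lie in $\frac{31}{16}+\mathbf Z_{\ge0}$.

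A modular Ising category with positive dimensions is determined by this twist [DGNO, App. B]. Hence $\mathcal C$ is the braid-reverse of the category of the Virasoro VOA $L_{1/2}(0)$. By the gluing theorem [CKM2],
$$\widetilde V=W\otimes L_{1/2}(0)\ \oplus\ J\otimes L_{1/2}(\tfrac12)\ \oplus\ X\otimes L_{1/2}(\tfrac1{16})$$
is a strongly rational self-dual VOA. It has rank $24$, and $\widetilde V_1=0$.

Every such VOA is isomorphic to $V^\natural$ [DJJR, Theorem 1.1]. All subalgebras $L_{1/2}(0)$ of $V^\natural$ are conjugate under the Monster [Mi1, H3], and $V\!B^\natural$ is defined by the above decomposition with respect to one of them [H1, §4.2]. So the pair $(W,J)$ is isomorphic to $(V\!B^\natural_{(0)},V\!B^\natural_{(1)})$. The remaining product $J\times J\to W$ is nonzero and unique up to a scalar, which is absorbed by rescaling $J$. ∎

## 5. Extremal SVOAs of rank less than 16

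A large root system leaves little room for vectors of norm three. We show that a large ideal of $V_1$ has the same effect on $V_{3/2}$.

### 5.1 Weight multiplicities

Let $\mathfrak h\subset V_1$ be an abelian subalgebra spanned by real vectors, identified with its dual by the form. A vector of $\mathfrak h$-weight $\mu$ has conformal weight at least $|\mu|^2/2$.

**Lemma 5.1.** *Let $P\subset V_{3/2}$ be the space of $\mathfrak h$-weight $\mu$, and let $M=\dim P$.*

*(a) If $|\mu|^2>2$, then $M\le1/(|\mu|^2-2)$.*

*(b) Let $\mathfrak h$ be a Cartan subalgebra of an ideal $\mathfrak g_1=E_7$ of level one, and let $\mu$ be a weight of its $56$-dimensional module. Let $g'\ge0$ bound $g_i$ for all other ideals that act nontrivially on $P$. Then $M\le3g'+1$.*

**Proof:** For an orthonormal basis $v^a$ of $P$, put
$$S_r=\sum_{a,b}|v^a_{-r}v^b|^2,\qquad T_r=\sum_{a,b}|\bar v^a_rv^b|^2,\qquad j=\sum_a\bar v^a_{1/2}v^a\in V_1 .$$
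For $x\in V_1$ we have $\langle j,x\rangle=-\sum\langle v^a,x_0v^a\rangle$. Taking $x=\mu$ gives $|j|^2\ge M^2|\mu|^2$. The formula for the anticommutator of $\bar v^a_r$ and $v^a_{-r}$ gives
$$S_r+T_r=\text{const}-(r+\tfrac12)|j|^2+\binom{r+1/2}2M^2 .$$
Moreover $T_{3/2}=M$, $T_{5/2}=0$, and $S_r=0$ whenever $r+\frac32<2|\mu|^2$.

In case (a), $S_{3/2}=0$. Hence $0\le S_{5/2}=M+2M^2-|j|^2$, which is the claim.

In case (b), $|\mu|^2=3/2$ and $S_{1/2}=0$. Hence $0\le S_{3/2}=T_{1/2}-M+M^2-|j|^2$. Expand $T_{1/2}$ in a real orthonormal basis of $V_1$. Since $L_0^1=3/4$ on $P$, we get
$$T_{1/2}=\tfrac32M+\sum_{i\ge2}2g_i\operatorname{tr}_PL_0^i\le\tfrac32M+\tfrac32g'M .$$
Thus $M^2\le M+3g'M$. ∎

### 5.2 Removing the condition on $g(V)$

**Theorem 5.2.** *Let $10\le c\le31/2$, $c_V\le c$ and $g(V)>47-2c$. Then $N<D(c)$.*

**Proof:** Choose an ideal $\mathfrak g_1$ with $g_1>47-2c\ge16$. Its Lie rank is at most $15$, so $h^\vee\le30$ and its level is one. Since $c_1\le31/2$, the possibilities are:

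| $\mathfrak g_1$ | $E_8$ | $A_{15}$ | $E_7$ | $\mathfrak{so}(n)$, $n\ge18$ |
|---|---|---|---|---|
| $g_1$ | $31$ | $17$ | $19$ | $n-1$ |
| $c_1$ | $8$ | $15$ | $7$ | $n/2$ |

Let $C$ be the commutant of $\mathfrak g_1$ in $V$. It is unitary of rank at most $c'=c-c_1$, and $C_{3/2}$ is the space of $\mathfrak g_1$-invariants in $V_{3/2}$. The list of simple Lie algebras also shows that
$$g_i\le\max(13,\,2c_i-1)\qquad\text{if }c_i\le\tfrac{17}2\text{ and }\mathfrak g_i\ne E_7,E_8.\tag{7}$$

The functions $\nu(x)$ and $\nu(x)/x$ are increasing and convex. The function $D$ is increasing on $[10,\frac{31}2]$ and concave on $[12,\frac{31}2]$.

*Case $E_8$.* Here $V_{3/2}=C_{3/2}$. Theorem 2.2(a) gives $N\le20\,\nu(\frac{15}2)=700<960=D(10)$. From now on we may assume that $V_1$ has no ideal $E_8$ of level one.

*Case $A_{15}$.* Here $c>15$, and $C$ has rank $0$ or $1/2$. Since $C_1=0$ and $\nu(\frac12)<1$, we have $C_{3/2}=0$. The eigenvalues of $L_0^0$ lie in $\{0,\frac12,\frac1{16}\}+\mathbf Z_{\geq0}$, and $\Lambda^j\mathbf C^{16}$ has Sugawara weight $j(16-j)/32$. So only $j=4$ and $j=12$ can occur in $V_{3/2}$. Their weights have norm $3$, and Lemma 5.1(a) gives $N\le2\binom{16}4=D(15)<D(c)$.

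*Case $E_7$.* Here $c>14$, so $7<c'\le17/2$. With $P$ and $M$ as in Lemma 5.1(b), we have $N=56M+\dim C_{3/2}$.

Suppose first that no second ideal $E_7$ acts nontrivially on $P$. By (7) we may take $g'=2c'-1$, and so
$$N\le56(6c'-2)+20\,\nu(c').$$
This convex function equals $2848<D(14)$ at $c'=7$, and it is below $3658<D(\frac{31}2)$ at $c'=17/2$. Hence $N<D(c)$.

Otherwise $V_{3/2}$ contains the module $56\otimes56$ of $E_7+E_7$. Its Sugawara weight is exactly $3/2$, so $V$ contains the lattice SVOA $V_{(E_7+E_7)^+}$. Being rational and self-dual, this subalgebra is a tensor factor of $V$. The other factor has rank at most $c-14\le\frac32$. Therefore
$$N\le3136+14\,\nu(c-14)\le3136+24(c-14).$$
By concavity, $D(c)\ge3136+492(c-14)$.

*Case $\mathfrak{so}(n)$.* Here $n>48-2c$. So $0\le c'<2c-24$, and also $c'\le13/2$ and $n\le31-2c'$. The space $V_{3/2}$ consists of spin, trivial and vector modules.

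Apply Lemma 5.1(a) to the Cartan subalgebra of $\mathfrak{so}(18)\subset\mathfrak{so}(n)$. The $512$ spin weights have norm $9/4$, so the spin modules contribute at most $2048$.

By (7) and Theorem 2.2(a), the trivial modules contribute at most $14\,\nu(c')\le(17+7c')c'$.

Let $m$ be the multiplicity of the vector module. We claim that $m\le7c'$. Write $F=V_{\rm Fermi}^{\otimes n}$, so that $F_{(0)}$ is the affine VOA of $\mathfrak g_1$. Let $E^0$ and $E^1$ be the parts of integral weight in the multiplicity spaces of $F_{(0)}$ and $F_{(1)}$ in $V$. Then $F_{(0)}\otimes E^0\oplus F_{(1)}\otimes E^1$ is a subalgebra of $V$, and $m=\dim E^1_1$.

The nonzero intertwiner spaces among $F_{(0)}$ and $F_{(1)}$ are one-dimensional. So, as in [H1, §3.1], the vertex operators factor as
$$Y(f\otimes x,z)=Y_F(f,z)\otimes Y_E(x,z).$$
Since $f\otimes x$ has the parity of $f$, the signs in the locality relations cancel. Thus $Y_E$ makes $E=E^0\oplus E^1$ a VOA of rank at most $c'$. The Hermitian form factors as well, and taking adjoints with $f=\mathbf 1$ or $f\in F_{1/2}$ real shows that $E$ is unitary.

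By (7), the reductive Lie algebra $E_1$ has dimension at most $13c'$. Its Lie rank is at most $c'$. As $E^1_1$ is the $(-1)$-eigenspace of an involution, $m\le\frac12(\dim E_1+\operatorname{rk}E_1)\le7c'$.

Adding the three contributions, we obtain
$$N\le2048+(17+7c')c'+7c'(31-2c')\le2048+234c'<2048+261(2c-24).$$
By concavity the right side is at most $D(c)$. ∎

**Proof of the Main Theorem:** The bound follows from Theorems 2.2(b) and 5.2. In case of equality, Theorem 5.2 shows that $g(V)\le47-2c$ holds also for $c\le31/2$. Theorems 3.1, 3.2 and 4.5 then give the character, strong rationality, self-duality, and the identification for $c=47/2$.

Conversely, the coefficient of $q^{3/2-c/24}$ in $\chi_{1/2}^{2c}-2c\chi_{1/2}^{2c-24}$ is
$$\binom{2c}3+2c-2c\binom{2c-24}2=D(c).$$
Finally, by [HM] the strongly rational self-dual SVOAs with $V_{1/2}=0$ and $8<c<16$ are the first four in the table of the Introduction. ∎

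### 5.3 Lattices and the remaining ranks

Applied to lattice SVOAs, the Main Theorem gives the following.

**Corollary 5.3.** *Let $L$ be a positive definite integral lattice of rank $n$, with $10\le n\le23$, that has no vectors of norm $1$. If $n\ge16$, assume that every component of its root system has Coxeter number at most $46-2n$. Then $L$ has at most $D(n)$ vectors of norm $3$. Equality holds exactly when $L$ is unimodular with $2n(23-n)$ roots.*

These are Elkies' lattices [E]. They exist for $n=12$ and $14\le n\le23$, so the Main Theorem is sharp for all these ranks.

The lattices of rank $20$ have $5120$ vectors of norm $3$, which exceeds $D(c)$ for $21\le c\le47/2$. The condition on $g(V)$ can therefore not be omitted in that range. Below it we expect the following, which we have proved only up to $31/2$.

**Conjecture 5.4.** *The Main Theorem holds without the condition on $g(V)$ for $10\le c\le20$.*
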